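\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Conj}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\Gr}{\operatorname{Gr}}
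\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\CT}{\operatorname{CT}}

\begin{document}
\parskip=4pt

\title[Tensor products and Demazure characters]
{Tensor product components and products of Demazure characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the structure constants of the nonsymmetric Hall--Littlewood
polynomials. For every simply laced Lie algebra, including $E_6$, $E_7$ and
$E_8$, we prove that their support, taken modulo the Weyl group in each index,
is exactly the tensor product semigroup. No dilation of the weights is needed.
In particular, tensor product components are detected by products of Demazure
characters, and by relative Lie algebra homology of Demazure modules. We prove
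a version for all types involving the Langlands dual. This leads to a
saturation conjecture that makes sense in every type, and in an appendix we
prove it in type $B_2$, where ordinary saturation fails.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Let $\fg$ be a complex simple Lie algebra, and write $V(\lambda)$ for its
irreducible module of highest weight $\lambda$. In 2006, Belkale and Kumar
\cite{BK} gave an efficient list of inequalities for the triples
$(\lambda,\mu,\nu)$ such that $V(N\nu)$ occurs in $V(N\lambda)\otimes V(N\mu)$
for some $N\ge 1$. The list is indexed by one member of a family of cup
products, and Evens and Graham \cite{EG} realized that whole family in relative
Lie algebra cohomology. The inequalities do not decide what happens at $N=1$.
Kapovich and Millson \cite{KM06} conjectured that for simply laced $\fg$ the
only further condition is that $\lambda+\mu-\nu$ lie in the root lattice. This
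saturation conjecture is a theorem in type $A$ \cite{KT} and in type $D$
\cite{OAI}.

This paper gives an exact criterion at $N=1$, with one proof for all simply
laced types. The criterion is stated in terms of a one-parameter family of
structure constants. At one value of the parameter these are computed by
relative Lie algebra homology.

To be more precise, let $W$ be the Weyl group. The group algebra of the weight
lattice has a basis $E_\gamma(t)$, the nonsymmetric Hall--Littlewood
polynomials, indexed by all weights $\gamma$. We write
\begin{equation}\label{e.constants}
E_\alpha(t)E_\beta(t)=\sum_\gamma c_{\alpha\beta}^\gamma(t)\,E_\gamma(t),
\qquad c_{\alpha\beta}^\gamma(t)\in\Z[t].
\end{equation}
Let $\fb\supset\fh$ be a Borel and a Cartan subalgebra. For $\gamma\in
W\lambda$, let $V_\gamma\subset V(\lambda)$ be the Demazure module, generated
over $\fb$ by the vector of weight $\gamma$. Its character is denoted
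$\kappa_\gamma$. The $\kappa_\gamma$ also form a basis of the group algebra,
and their structure constants take both signs. Our main result is as follows.

\begin{Thm}\label{t.intro} (see Theorems \ref{t.main} and \ref{t.equiv})
Let $\fg$ be simply laced, and let $\lambda,\mu,\nu$ be dominant weights. The
following are equivalent.
\begin{enumerate}
\item $V(\nu)$ occurs in $V(\lambda)\otimes V(\mu)$.
\item $c_{\alpha\beta}^\gamma(t)\ne0$ for some $\alpha\in W\lambda$,
$\beta\in W\mu$, $\gamma\in W\nu$.
\item $\kappa_\gamma$ has nonzero coefficient in $\kappa_\alpha\kappa_\beta$
for some $\alpha\in W\lambda$, $\beta\in W\mu$, $\gamma\in W\nu$.
\item $H_*(\fb,\fh;V_\alpha\otimes V_\beta\otimes V_{-\gamma})$ has nonzero
Euler characteristic for some $\alpha\in W\lambda$, $\beta\in W\mu$,
$\gamma\in W\nu$.
\end{enumerate}
\end{Thm}

The substance of the theorem is that (2) implies (1). We compare this with
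earlier work by specializing it. At $t=1$ we have $E_\gamma=e^\gamma$, and the
implication is the simply laced case of the PRV conjecture, proved by Kumar
\cite{Ku88} and Mathieu \cite{Ma}. Summing over Weyl group orbits gives the
structure constants of the spherical Hecke algebra. Kapovich, Leeb and Millson
\cite{KLM} proved that a tensor product component makes the corresponding Hecke
structure constant nonzero, and that the converse can fail when $\fg$ is not
simply laced. The converse was proved for sums of minuscule weights in
\cite{Ha,KM08}. Theorem \ref{t.intro} gives it for all weights in simply laced
type (Corollary \ref{c.hecke}).

For arbitrary $\fg$, we prove that a nonzero structure constant for the
Langlands dual $\fg^\vee$ produces a tensor invariant for $\fg$. In this
generality the hypothesis is strictly weaker than the nonvanishing of the Hecke
structure constant (Remark \ref{r.strict}).

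Our approach uses principal bundles on $\bP^1$. The theta function of their
moduli stack restricts to an invariant section on a product of flag varieties.
Determinantal constructions of invariants are familiar in type $A$ from
\cite{DW,Be}, and level one conformal blocks for $\mathfrak{sl}_n$ are studied
in \cite{RSV}. We show that if this section is zero, then the theta function
has no critical points on certain Hecke correspondences. Here we use the
classical principle that the logarithmic derivative of a theta function is a
connection \cite{Mal,Fa}. An argument modeled on Kashiwara's treatment of
$b$-functions \cite{Ka} converts the absence of critical points into the
vanishing of a direct image. Counting points then gives the vanishing of the
structure constants. The use of $*$-extensions to represent Bernstein's
elements of the Hecke algebra follows \cite{AB}.

We do not prove the saturation conjecture in type $E$. Theorem \ref{t.intro}
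shows that it is equivalent to a statement about Demazure characters. Unlike
the original conjecture, this statement may hold in every type (Conjecture
\ref{conj}).

The paper is arranged as follows. Section \ref{s.family} introduces the bases
$E_\gamma(t)$ and a linear form adapted to them. Section \ref{s.vanishing}
proves the vanishing lemma for direct images. In Section \ref{s.theta} we apply
it to Hecke modifications of the trivial bundle, and in Section \ref{s.main} we
deduce the main theorem. The Appendix states the conjecture and proves it in
type $B_2$.

\section{A family of bases}\label{s.family}
Here we fix notation and recall the nonsymmetric Hall--Littlewood polynomials.
The results of this section are standard (see \cite{Ion}), and we include their
short proofs to fix conventions.

\subsection{Preliminaries}
Let $\fg$ be any complex simple Lie algebra, with dual Coxeter number $h^\vee$.
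Let $G$ be the split adjoint group, $B=HN$ a Borel subgroup, $R\supset R^+$ the
roots, $\alpha_i$ the simple roots, and $\rho$ the half sum of $R^+$. Let
$\Lambda$ be the cocharacter lattice of $H$, and $Q\subset\Lambda$ the coroot
lattice. Thus $\Lambda$ and $Q$ are the weight and root lattices of the
Langlands dual Lie algebra $\fg^\vee\supset\fb^\vee\supset\fh^\vee$. For
dominant $\lambda\in\Lambda$, let $\lambda^*$ be the dominant element of
$-W\lambda$. Put
\[
\iota(\lambda)=\frac1{2h^\vee}\sum_{\alpha\in R}\langle\alpha,\lambda\rangle\,\alpha .
\]
This is the map defined by the invariant form for which long roots have square
length $2$. It embeds $\Lambda$ in the weight lattice of $\fg$. When $\fg$ is
simply laced it is an isomorphism, and we use it to identify $\fg^\vee$ with
$\fg$. From now on, $V_\gamma$ and $\kappa_\gamma$ refer to $\fg^\vee$.

\subsection{Nonsymmetric Hall--Littlewood polynomials}
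The Demazure--Lusztig operators on $\Z[t][\Lambda]$ are
\begin{equation}\label{e.DL}
T_if=t\,s_if+(t-1)\frac{f-s_if}{1-e^{\alpha_i^\vee}} .
\end{equation}
They satisfy the braid relations and $(T_i-t)(T_i+1)=0$, so $T_w$ is defined
for $w\in W$. If $\lambda$ is dominant, and $w$ is the shortest element with
$w\lambda=\gamma$, we set $E_\gamma=T_we^\lambda$. Let $\cE_\lambda$ be the
$\Z[t]$-span of the $E_\gamma$ with $\gamma\in W\lambda$. Since
$T_ie^\lambda=te^\lambda$ when $s_i\lambda=\lambda$, the module $\cE_\lambda$
is spanned by all the $T_we^\lambda$, and it is stable under each $T_i$.

\begin{Lem}\label{l.basis}
The $E_\gamma$ form a basis of $\Z[t][\Lambda]$ over $\Z[t]$. At $t=0$, the
characters $\kappa_\gamma$ with $\gamma\in W\lambda$ form a basis of the
specialization of $\cE_\lambda$.
\end{Lem}

\begin{proof}
The polynomial $T_ie^\gamma$ is supported on the segment from $\gamma$ to
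$s_i\gamma$. If $\langle\alpha_i,\gamma\rangle>0$, then $e^{s_i\gamma}$ has
coefficient $1$ in it. By induction on the length of a shortest $w$, the
difference $E_{w\lambda}-e^{w\lambda}$ involves only weights $u\lambda$ with
$\ell(u)<\ell(w)$, and weights conjugate to dominant weights below $\lambda$.
This proves the first assertion. At $t=0$, the operator $1+T_i$ is the Demazure
operator. By the Demazure character formula, $\kappa_{w\lambda}$ equals
$E_{w\lambda}(0)$ plus a combination of the $E_{u\lambda}(0)$ with
$\ell(u)<\ell(w)$.
\end{proof}

For $f\in\Z[t][\Lambda]$, let $\epsilon(f)\in\Z[t]$ be the coefficient of
$E_0=1$ in $f$. It satisfies
\begin{equation}\label{e.char}
\epsilon(T_if)=t\,\epsilon(f),\qquad
\epsilon(e^\lambda)=\delta_{\lambda,0}\quad(\lambda\text{ dominant}).
\end{equation}
These two properties determine $\epsilon$, and they do so after any
specialization of $t$. Let $\CT$ denote the coefficient of $e^0$.

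\begin{Lem}\label{l.ct}
We have $\epsilon(f)=\CT(f\Delta)$, where
\[
\Delta=\prod_{\alpha\in R^+}\frac{1-e^{\alpha^\vee}}{1-te^{\alpha^\vee}}
\]
is expanded in powers of the $e^{\alpha^\vee}$. The bilinear form
$\epsilon(fg)$ has zero kernel, and so does its specialization at $t=0$.
\end{Lem}

\begin{proof}
Let $\Delta_i$ be the same product with $\alpha_i$ omitted. It is
$s_i$-invariant, and \eqref{e.DL} gives
$(T_if-tf)\Delta=(s_if-f)\Delta_i$. The right side has constant term $0$. Also
$\CT(e^\lambda\Delta)=\delta_{\lambda,0}$ for dominant $\lambda$. Hence
$\CT(f\Delta)$ satisfies \eqref{e.char}. If $\epsilon(fg)=0$ for all $g$, then
$f\Delta=0$. Since $\Delta$ is an invertible series, $f=0$.
\end{proof}

\begin{Rem}\label{r.homology}
For a finite dimensional weight module $M$ over $\fb^\vee$, the homology
$H_*(\fb^\vee,\fh^\vee;M)$ is computed by the weight zero part of
$\bigwedge\fn^\vee\otimes M$, where $\fn^\vee$ is the nilradical. By Lemma
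\ref{l.ct}, its Euler characteristic is the value at $t=0$ of
$\epsilon(\operatorname{ch}M)$.
\end{Rem}

\section{A vanishing lemma}\label{s.vanishing}
In this section we show that a rational function without fiberwise critical
points forces a direct image to vanish. We refer to \cite{HTT} for
$\cD$-modules. We use the following theorem of Kashiwara \cite[\S4]{Ka}. Let
$\pi:Z\to S$ be a projective morphism of smooth varieties, and $\cM$ a coherent
$\cD_Z$-module. Then the modules $H^k\pi_+\cM$ are coherent. Their
characteristic varieties consist of covectors whose pullback, at some point of
the fiber, lies in the characteristic variety of $\cM$. Moreover, this
operation on subvarieties of cotangent bundles preserves isotropy.

Let $f$ be a rational function on $Z$ whose divisor has normal crossing support
$D=D_0\cup D_\infty$. Here $D_0$ is the union of the components along which $f$
has a zero, and $D_\infty$ of those along which it has a pole. Consider the
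inclusions $j_\infty:Z-D\to Z-D_0$ and $j_0:Z-D_0\to Z$, and put
\begin{equation}\label{e.sheaf}
\cF=j_{0!}\,Rj_{\infty*}\,\Q .
\end{equation}

\begin{Lem}\label{l.vanishing}
Suppose that there is no point of $Z-D$ at which $df$ is the pullback of a
covector on $S$. Then $R\pi_*\cF=0$.
\end{Lem}

\begin{proof}
The hypothesis implies that $df$ has no zero on $Z-D$. So near every point of
$Z$ there are \'etale coordinates in which $f=x_1^{a_1}\cdots x_k^{a_k}$, with
$k\ge1$ and all $a_i\ne0$. Off $D$, we take $k=1$ and $x_1=f$.

Let $s$ be an indeterminate. Let $\cM$ be the quotient of $\cD_Z[s]$ by the
left ideal generated by the operators $v-s\,v(f)/f$, where $v$ runs over the
vector fields tangent to $D$. Locally, this ideal is generated by the commuting
operators
\[
x_i\partial_i-a_is\quad(i\le k),\qquad \partial_j\quad(j>k).
\]
Filter $\cD_Z[s]$ by order, giving $s$ degree $1$. The symbols of these
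operators, together with $s$, form a regular sequence. Hence $s$ is not a zero
divisor on $\operatorname{gr}\cM$, and $s-m$ is injective on $\cM$ for every
$m\in\C$.

The first relation shows that $\cM$ is generated by $1$ over $\cD_Z$, so it is
$\cD_Z$-coherent. On its characteristic variety we have
\[
x_1\xi_1/a_1=\dots=x_k\xi_k/a_k,\qquad \xi_j=0\quad(j>k).
\]
If the common value is nonzero, then the point lies off $D$ and $\xi$ is a
nonzero multiple of $df$. By hypothesis, such a covector is not pulled back
from $S$. If the common value is zero, then $\xi$ is conormal to a stratum of
$(Z,D)$, and these conormals form a Lagrangian variety. By Kashiwara's theorem,
each $H^k\pi_+\cM$ is therefore holonomic.

A holonomic module has a finite dimensional endomorphism algebra. So we can
choose an integer $m\ge1$ such that $s-m$ is invertible on all the
$H^k\pi_+\cM$. Then $\cM_m=\cM/(s-m)\cM$ satisfies $\pi_+\cM_m=0$.

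On $Z-D$, the module $\cM_m$ is $\cO f^m=\cO$. Near a point of $D$, it is an
external product of copies of $\cO$ and of the one variable modules
$\cD/\cD(x\partial-a_im)$. Such a module is the $!$-extension of $\cO$ from
$\C^*$ if $a_i>0$, and is the $*$-extension if $a_i<0$. Thus the de Rham
complex of $\cM_m$ is a shift of $\cF\otimes\C$. The lemma follows, since the
de Rham functor commutes with proper direct image.
\end{proof}

\section{Hecke modifications and the theta divisor}\label{s.theta}
We now construct a tensor invariant from the theta divisor, and use Lemma
\ref{l.vanishing} to see what its vanishing implies. Fix dominant
$\lambda_1,\dots,\lambda_n\in\Lambda$ with sum in $Q$. Fix distinct integers
$z_1,\dots,z_n$, viewed as points of $\bP^1$. We use the local coordinate
$\zeta=z-z_i$ at $z_i$, and let $A$ be the ring of functions on
$\bP^1-\{z_1,\dots,z_n\}$.

\subsection{The theta divisor}
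Let $\Bun$ be the stack of $G$-bundles on $\bP^1$, and $\Bun^0$ the component
of the trivial bundle. Let $\cL$ be the line bundle with fiber
$\det R\Gamma(\ad E(-1))^{-1}$ at $E$. It has a canonical section $\theta$,
which is nonzero exactly at the trivial bundle.

The nontrivial bundles in $\Bun^0$ form an irreducible divisor $\Theta$, the
closure of the bundle whose splitting type is the coroot of the highest root.
On $\Bun^0$,
\begin{equation}\label{e.div}
\operatorname{div}\theta=2h^\vee\,\Theta .
\end{equation}
This can be checked on the stack for the simply connected group, which covers
$\Bun^0$ smoothly. There the Picard group is $\Z$, and $\cL$ is the
$2h^\vee$-th power of a generator \cite{KNR,LS}. The complement of $\Theta$ is
a classifying stack with trivial Picard group, so $\cO(\Theta)$ is that
generator.

Let $\Gr=G((\zeta))/G[[\zeta]]$, with base point $o$. Regluing the trivial
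bundle at the points $z_i$ gives a map $\Gr^n\to\Bun$. The pullback of $\cL$ is
the external product of the determinant line bundles on the factors, and we
keep the notation $\cL$ and $\theta$ for pullbacks. For dominant $\lambda$, the
flag variety $Y_\lambda=G\cdot\zeta^\lambda o$ is the set of fixed points of
loop rotation in $G[[\zeta]]\cdot\zeta^\lambda o$. Put
\[
Y=Y_{\lambda_1}\times\dots\times Y_{\lambda_n}\subset\Gr^n .
\]

\begin{Prop}\label{p.invariant}
If $\theta$ is not identically zero on $Y$, then
$V(\iota\lambda_1)\otimes\dots\otimes V(\iota\lambda_n)$ has a nonzero
$\fg$-invariant.
\end{Prop}

\begin{proof}
The fiber of $\cL$ at $\zeta^\lambda o$ is the relative determinant of the
lattices $\fg[[\zeta]]$ and $\Ad(\zeta^\lambda)\fg[[\zeta]]$. Up to a sign
independent of $\lambda$, its weight is
$\sum_\alpha\langle\alpha,\lambda\rangle\alpha=2h^\vee\iota(\lambda)$. By
hypothesis, $\Theta$ pulls back to a $G$-stable effective divisor on $Y$. Since
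$\operatorname{Pic}Y$ is torsion free, \eqref{e.div} and the Borel--Weil
theorem identify the sections of its line bundle with
$\bigotimes_iV(\iota\lambda_i)$ or its dual. An equation of the divisor spans a
$\fg$-stable line, and so is invariant.
\end{proof}

\subsection{Critical points}
Let $I\subset G[[\zeta]]$ be the inverse image of $B$, and $I^+$ its
pro-unipotent radical. We use three standard facts
\cite{PS,KNR,LS,Ku02}.
\begin{enumerate}
\item[(a)] A central extension of $G((\zeta))$ acts on the line bundle $\cL$
over $\Gr$. Its Lie algebra is $\fg((\zeta))\oplus\C K$, where $K$ acts by a
nonzero scalar and $\fg[[\zeta]]$ acts by zero on the fiber at $o$. An element
$h\in G((\zeta))$ sends $x\in\fg((\zeta))$ to
\[
\Ad(h)x+c\,\Res\,(h^{-1}dh,x)\,K,
\]
where $(\ ,\ )$ is the Killing form and $c\ne0$ is a constant.
\item[(b)] The section $\theta$ on $\Gr^n$ is annihilated by $\fg\otimes A$,
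embedded diagonally with zero $K$-components. On each component of $\Gr^n$,
the translate of $\theta$ by a lift of an element of $G(A)$ is a nonzero
multiple of $\theta$.
\item[(c)] Let $I^+$ act on $\cL$ through $\Lie I^+\subset\fg((\zeta))$. On the
closure of any $I$-orbit in $\Gr$, the extremal coordinate is an
$I^+$-invariant section of $\cL$. Its zero set is the boundary of the orbit.
\end{enumerate}

Let $C_i=I\cdot\zeta^{-\lambda_i}o$, let $C=C_1\times\dots\times C_n$, and let
$\sigma$ be the product of the sections in (c). For $g\in G^n$ and $y\in C$,
define
\begin{equation}\label{e.f}
f(g,y)=\frac{\theta(gy)}{g\cdot\sigma(y)} .
\end{equation}

\begin{Prop}\label{p.critical}
Suppose that for some $g\in G^n$ the function $f(g,\cdot)$ on $C$ has a
critical point with nonzero value. Then $\theta$ is not identically zero
on $Y$.
\end{Prop}

\begin{proof}
Let $y$ be the critical point. The bundle defined by $gy$ is trivial, so there
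is $p\in G(A)$ with $g_iy_i=p\,o$ for all $i$. Put $h_i=p^{-1}g_i$, viewed in
the loop group at $z_i$. Then $h_iy_i=o$, and $h_iC_i$ is the orbit of $o$
under $h_iI^+h_i^{-1}$.

View $\theta$ as a function on the total space of $\cL^{-1}$, and choose a
nonzero vector $v$ over $(o,\dots,o)$. By (b) and (c), translation by $(h_i)$
turns $f(g,\cdot)$ into a constant multiple of the function
\[
(u_1o,\dots,u_no)\longmapsto\theta\bigl((\hat u_1,\dots,\hat u_n)v\bigr),
\qquad u_i\in h_iI^+h_i^{-1}.
\]
Here $\hat u_i$ is obtained by conjugating the standard lift of $I^+$ by $h_i$.

Any element of $\fg((\zeta))$, acting in the $i$-th factor with zero
$K$-component, differentiates $\theta$ to zero at $v$. Indeed, its regular part
fixes $v$ by (a). Its polar part is an element of $\fg\otimes A$ that is
regular at the other points $z_j$. At $v$, the action of the polar part in the
$i$-th factor thus equals its diagonal action, and (b) applies.

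By (a), the derivative in the direction $x\in\Lie I^+$ in the $i$-th factor is
therefore a nonzero multiple of $\Res(h_i^{-1}dh_i,x)$. Since $y$ is critical,
this residue vanishes for all $x\in\zeta\fg[[\zeta]]$. Hence
$\zeta h_i^{-1}h_i'\in\fg[[\zeta]]$, which says that the vector field of loop
rotation vanishes at $h_io$. Moreover $h_io\in G[[\zeta]]\zeta^{\lambda_i}o$,
because $h_i^{-1}o=y_i\in C_i$. Thus $(h_1o,\dots,h_no)$ lies in $Y$. This
point equals $p^{-1}(o,\dots,o)$, so it defines the trivial bundle.
\end{proof}

\subsection{Hecke operators}
Let $k=\F_q$, where the $z_i$ are distinct in $k$. Let $\bA\supset\bO$ be the
adeles and the integral adeles of $k(z)$. Let $\cH$ be the Iwahori--Hecke
algebra of $G(k((\zeta)))$. It has a basis $T_w$ indexed by the extended affine
Weyl group, and it acts on right $I$-invariant functions by
\[
(T_w\phi)(g)=\sum_{y\in IwI/I}\phi(gy).
\]
For dominant $\mu$ put $X^\mu=q^{\langle\rho,\mu\rangle}T_{\zeta^\mu}^{-1}$,
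and extend multiplicatively to all $\mu\in\Lambda$. By Bernstein's presentation
\cite{Lu}, the elements $X^\mu T_w$ with $w\in W$ form a basis of $\cH$, and
\[
T_iX^\mu=X^{s_i\mu}T_i+(q-1)\frac{X^\mu-X^{s_i\mu}}{1-X^{\alpha_i^\vee}} .
\]
Consequently, the $\cH$-module generated by a vector $1$ with relations
$T_i1=q$ is $\C[\Lambda]$. On it, $X^\mu$ acts as multiplication by $e^\mu$,
and $T_i$ acts by \eqref{e.DL} with $t=q$.

Let $\phi_0$ be the characteristic function of $G(k(z))G(\bO)$ in $G(\bA)$,
that is, of the trivial bundle. The algebra $\cH^{\otimes n}$ acts on it at the
places $z_1,\dots,z_n$. We embed $G(k)^n$ in $G(\bA)$ at these places.

\begin{Thm}\label{t.hecke}
Suppose that $\theta$ is identically zero on $Y$. Then, for all sufficiently
large primes $q$, the function
$(X^{\lambda_1}\otimes\dots\otimes X^{\lambda_n})\phi_0$ vanishes on $G(k)^n$.
\end{Thm}

\begin{proof}
Let $w_i$ be the shortest element of the coset $\zeta^{-\lambda_i}W$. Choose a
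reduced expression $w_i=r_1\cdots r_l\,\omega$, where the $r_j$ are affine
simple reflections and $\omega$ has length zero. Let $M_i$ be the corresponding
Bott--Samelson variety. Its boundary is a simple normal crossing divisor with
$l$ components. Since $w_i$ is shortest in its coset, the map $M_i\to\Gr$
identifies the complement of the boundary with $C_i$, and sends the boundary to
$\overline{C_i}-C_i$. Put
\[
Z=G^n\times M_1\times\dots\times M_n,
\]
with boundary $\partial Z$. Let $b:Z\to\Bun^0$ send $(g,y)$ to the bundle
defined by $gy$.

We claim that $b$ is smooth on $Z$ and on every intersection of components of
$\partial Z$. Let $\Bun'$ be the stack of bundles with $B$-reductions at the
$z_i$. The map $G^n\to\Bun'$ given by the trivial bundle with flags $g_iB$ is
smooth. Each letter $r_j$ determines a $\bP^1$-bundle $\Bun'\to\Bun''$ over a
stack of parahoric bundles. Adding that letter replaces a smooth map
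$S\to\Bun'$ by the smooth map $S\times_{\Bun''}\Bun'\to\Bun'$. The element
$\omega$ acts by an automorphism, and $\Bun'\to\Bun$ is smooth. This proves
the claim for $Z$. An intersection of boundary components is built in the same
way, with some letters omitted.

Take an open substack of $\Bun^0$ of finite type containing $b(Z)$, and a log
resolution of $\Theta$ on it that is an isomorphism off $\Theta$. This exists
because resolution is functorial for smooth maps \cite{Ko}. Pull it back to a
projective birational map $Z'\to Z$. By the claim, $Z'$ is smooth. The inverse
images $D_0$ of $\Theta$ and $D_\infty$ of $\partial Z$ have no common
component, and their union has normal crossings. By (c), the function
\eqref{e.f} has zeros exactly along the components of $D_0$, and poles exactly
along those of $D_\infty$.

By Proposition \ref{p.critical}, the projection $\pi:Z'\to G^n$ satisfies the
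hypothesis of Lemma \ref{l.vanishing}. Hence $R\pi_*\cF=0$.

The varieties and divisors above are defined over $\Q$. Spread them out over
$\Z[1/d]$ so that $D_0\cup D_\infty$ has relative normal crossings, and define
$\cF$ by \eqref{e.sheaf} with $\Q_\ell$-coefficients. Its formation commutes
with base change. The constructible complex $R\pi_*\cF$ vanishes in
characteristic zero, so it vanishes modulo all large primes.

By Lang's theorem, a $G$-bundle on $\bP^1_k$ that is trivial over $\bar k$ is
trivial. So the trace of Frobenius on $\cF$ is $0$ on $D_0$. At any other
$k$-point, $\phi_0$ takes the value $1$, and the trace is $(1-q)^a$, where $a$
is the number of boundary components through the point. By the trace formula,
the trace of $R\pi_*\cF$ at $g\in G(k)^n$ is
$((h_1\otimes\dots\otimes h_n)\phi_0)(g)$, where
\[
h_i=(T_{r_1}+1-q)\cdots(T_{r_l}+1-q)\,T_\omega=q^{l}\,T_{w_i^{-1}}^{-1}.
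\]
This function therefore vanishes on $G(k)^n$. Finally,
$\zeta^{-\lambda_i}=w_iu_i$ with $u_i\in W$, and the lengths add. So
$X^{\lambda_i}$ is a nonzero multiple of $h_iT_{u_i^{-1}}^{-1}$, and the last
factor acts on $\phi_0$ by a scalar.
\end{proof}

\section{The structure constants}\label{s.main}
In this section we express the Hecke translates of $\phi_0$ in terms of the
form $\epsilon$, and we prove the results stated in the introduction.

\subsection{Constant terms}

\begin{Prop}\label{p.value}
Let $h_1,\dots,h_n\in\cH$, and put $f_i=h_i\cdot1\in\C[\Lambda]$. Then
\[
\bigl((h_1\otimes\dots\otimes h_n)\phi_0\bigr)(1)
=\epsilon(f_1\cdots f_n)\big|_{t=q}.
\]
\end{Prop}

\begin{proof}
Since $T_i\phi_0=q\phi_0$ at each place, the left side is a multilinear form
$L_n(f_1,\dots,f_n)$. For a function $\phi$ on $G(k(z))\backslash G(\bA)$, let
$\phi_N(g)$ be the average of $\phi(ug)$ over
$u\in N(k(z))\backslash N(\bA)$. This operation commutes with the Hecke
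operators. As $H^1(\bP^1,\cO)=0$, we have $N(\bA)=N(k(z))N(\bO)$. Thus
$\phi(1)=\phi_N(1)$ for the functions considered here.

For dominant $\mu$, the set $I\zeta^\mu I/I$ equals
$N(k[[\zeta]])\zeta^\mu I/I$, and has $q^{2\langle\rho,\mu\rangle}$ elements.
So if $\psi$ is left $N$-invariant, then
$(X^\mu\psi)(\zeta^\nu)=q^{-\langle\rho,\mu\rangle}\psi(\zeta^{\nu-\mu})$.
This holds first for antidominant $\mu$, and then for all $\mu$. Hence
\[
L_n(e^{\mu_1},\dots,e^{\mu_n})=
q^{-\langle\rho,\mu_1+\dots+\mu_n\rangle}
(\phi_0)_N(\zeta^{-\mu_1},\dots,\zeta^{-\mu_n}).
\]
The restriction of $(\phi_0)_N$ to $H(\bA)$ is invariant under $H(k(z))$ and
$H(\bO)$, so it depends only on the degree. Therefore
$L_n(f_1,\dots,f_n)=L_1(f_1\cdots f_n)$.

It remains to check that $L_1$ satisfies \eqref{e.char}. When $n=1$, each
function $h\phi_0$ is constant on $G(k)$, by left invariance under the constant
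elements of $G(k(z))$. Thus $L_1(T_if)=qL_1(f)$. If $\lambda$ is dominant, then
$H^1(\bP^1,\cO(\langle\alpha,\lambda\rangle))=0$ for all $\alpha\in R^+$, so
$N(\bA)=N(k(z))\,\zeta^{-\lambda}N(\bO)\zeta^\lambda$. It follows that
$(\phi_0)_N(\zeta^{-\lambda})=\phi_0(\zeta^{-\lambda})=\delta_{\lambda,0}$.
\end{proof}

\subsection{Tensor invariants}
The next theorem holds in every type and for any number of factors.

\begin{Thm}\label{t.main}
Let $\lambda_1,\dots,\lambda_n\in\Lambda$ be dominant. Suppose that
$\epsilon(f_1\cdots f_n)\ne0$ for some $f_i\in\cE_{\lambda_i}$. Then
\[
\bigl(V(\iota\lambda_1)\otimes\dots\otimes V(\iota\lambda_n)\bigr)^{\fg}\ne0 .
\]
\end{Thm}

\begin{proof}
By Lemma \ref{l.ct}, the sum of the $\lambda_i$ lies in $Q$. By linearity, we
may take $f_i=T_{v_i}e^{\lambda_i}$ with $v_i\in W$. Suppose that there is no
invariant. Then $\theta$ vanishes on $Y$, by Proposition \ref{p.invariant}.

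Apply Proposition \ref{p.value} with $h_i=T_{v_i}X^{\lambda_i}$. It writes the
value of $\epsilon(f_1\cdots f_n)$ at $t=q$ as a sum of values of
$(X^{\lambda_1}\otimes\dots\otimes X^{\lambda_n})\phi_0$ at points of $G(k)^n$.
By Theorem \ref{t.hecke}, this sum is zero for all large primes $q$. So the
polynomial $\epsilon(f_1\cdots f_n)$ is zero, a contradiction.
\end{proof}

\begin{Lem}\label{l.dual}
An element $f$ has nonzero component in $\cE_\nu$ if and only if
$\epsilon(fg)\ne0$ for some $g\in\cE_{\nu^*}$. The same holds at $t=0$.
\end{Lem}

\begin{proof}
By Theorem \ref{t.main} with $n=2$, the modules $\cE_\lambda$ and $\cE_\mu$ are
orthogonal unless $\mu=\lambda^*$. By Lemma \ref{l.ct}, the form has zero
kernel. So no nonzero element of $\cE_\nu$ is orthogonal to $\cE_{\nu^*}$.
\end{proof}

We read conditions (1)--(4) of Theorem \ref{t.intro} as conditions on
$\lambda,\mu,\nu\in\Lambda$ for the Lie algebra $\fg^\vee$.

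\begin{Thm}\label{t.equiv}
In every type, $(1)\Rightarrow(3)\Leftrightarrow(4)\Rightarrow(2)$, and
\textup{(2)} implies that $V(\iota\nu)$ occurs in
$V(\iota\lambda)\otimes V(\iota\mu)$. If $\fg$ is simply laced, the four
conditions are equivalent.
\end{Thm}

\begin{proof}
The irreducible characters of $\fg^\vee$ are among the $\kappa_\gamma$, so (1)
implies (3). By Lemma \ref{l.basis}, condition (3) says that
$\cE_\lambda\cE_\mu$ has nonzero component in $\cE_\nu$ at $t=0$. Condition (2)
says the same over $\Z[t]$, so (3) implies (2). Lemma \ref{l.dual} and Remark
\ref{r.homology} show that (3) is equivalent to (4).

If (2) holds, then $\epsilon$ is nonzero on $\cE_\lambda\cE_\mu\cE_{\nu^*}$ by
Lemma \ref{l.dual}. Theorem \ref{t.main} then shows that $V(\iota\nu)$ occurs
in $V(\iota\lambda)\otimes V(\iota\mu)$. For simply laced $\fg$, this is (1).
\end{proof}

\begin{Cor}\label{c.hecke}
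Let $\fg$ be simply laced, and let $c_\lambda$ be the double coset basis of the
spherical Hecke algebra of $G$ over a nonarchimedean local field. Then $c_\nu$
occurs in $c_\lambda c_\mu$ if and only if $V(\nu)$ occurs in
$V(\lambda)\otimes V(\mu)$.
\end{Cor}

\begin{proof}
The Hall--Littlewood polynomial is $P_\lambda(t)=\sum_{\gamma\in
W\lambda}E_\gamma(t)$, which lies in $\cE_\lambda$. The Satake transform of
$c_\lambda$ is $q^{\langle\rho,\lambda\rangle}P_\lambda(q^{-1})$, where $q$ is
the size of the residue field \cite{Mac,Ion}. So if $c_\nu$ occurs in
$c_\lambda c_\mu$, then (2) holds. The converse is proved in \cite{KLM}.
\end{proof}

\section{Appendix on saturation}\label{s.appendix}
By \cite{KLM}, the map $\iota$ identifies the rational cones spanned by the
tensor product semigroups of $\fg^\vee$ and $\fg$. Theorem \ref{t.equiv} thus
shows that condition (3) implies the Belkale--Kumar inequalities, in every
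type. It also implies that $\lambda+\mu-\nu\in Q$. We propose the converse.

\begin{Conj}\label{conj}
For every simple Lie algebra, condition \textup{(3)} holds whenever
$(\lambda,\mu,\nu)$ satisfies the Belkale--Kumar inequalities and
$\lambda+\mu-\nu$ lies in the root lattice.
\end{Conj}

By Theorem \ref{t.intro}, in simply laced type this is equivalent to the
conjecture of Kapovich and Millson. In particular, it holds in types $A$ and
$D$. We verify it in the first case where their statement fails.

\begin{Prop}\label{p.b2}
Conjecture \ref{conj} holds for $\fg^\vee=\mathfrak{so}_5$.
\end{Prop}

\begin{proof}
Write weights as pairs, with simple roots $(1,-1)$ and $(0,1)$. All irreducible
modules are self-dual, so by (4), condition (3) is symmetric in the three
weights. By \cite{KM06}, a triple satisfying the hypotheses of the conjecture
satisfies (1), except when it is, up to order,
\[
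(a,0),\ (b,0),\ (x,y),\qquad a\ge b,\quad a+b+x+y\ \text{odd}.
\]
For these triples the inequalities are $x+y\le a+b$ and $x-y\ge a-b$. They give
$y\le a$, and together with the parity they give $x>y$. We show that
$\kappa_{(y,x)}$ has coefficient $1$ in the product of
\[
\kappa_{(0,a)}=\sum_{0\le i\le a}e^{(i,a-i)}
\qquad\text{and}\qquad
\kappa_{(0,-b)}=\sum_{i\ge0,\ i+|j|\le b}e^{(i,j)} .
\]

The product is supported in the sector $i\ge0$, $i+j\ge0$. For $(i,j)$ in this
sector, $\kappa_{(i,j)}$ has one of three forms. It is $e^{(i,j)}$ if
$i\ge j\ge0$. It is the sum over the root string from $(i,j)$ to $(i,-j)$ if
$j<0$, and from $(i,j)$ to $(j,i)$ if $j>i$. These characters form a basis of
the polynomials supported in the sector, and only the last kind contain
monomials with $j>i$. Hence the coefficient of $\kappa_{(y,x)}$ is
$m(y,x)-m(y-1,x+1)$, where $m(i,j)$ is the coefficient of $e^{(i,j)}$ in the
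product.

If $i\le y$ and $i+j=x+y$, then $m(i,j)$ is the number of integers $i'$ with
$0\le i'\le i$ and $2i'\le x+y+b-a$. Since $2y\le x+y+b-a$, this number is
$i+1$ for $-1\le i\le y$. The difference is therefore $1$.
\end{proof}

\begin{Rem}\label{r.strict}
Take $\lambda=\mu=(2,0)$ and $\nu=(2,1)$. Condition (3) holds by the last
proof, but the Hecke structure constant for $G=PSp_4$ is zero. Indeed, by
\cite{KM08} a nonzero constant would give a Hecke path of length $2$ from
$(2,0)$ to $(2,1)$ in the dominant chamber. Its directions would occur in the
order $(-1,0)$, $(0,-1)$, $(0,1)$, $(1,0)$. The lengths of these four pieces
are forced to be $\frac12,0,1,\frac12$. The path would then turn through a
right angle at $(\frac32,0)$. This is impossible, because the affine walls
through that point are parallel to the axes.
\end{Rem}

\begin{thebibliography}{KM06}

\bibitem[AB]{AB} S. Arkhipov and R. Bezrukavnikov, \emph{Perverse sheaves on
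affine flags and Langlands dual group}, Israel J. Math. \textbf{170} (2009).

\bibitem[Be]{Be} P. Belkale, \emph{Geometric proofs of Horn and saturation
conjectures}, J. Algebraic Geom. \textbf{15} (2006).

\bibitem[BK]{BK} P. Belkale and S. Kumar, \emph{Eigenvalue problem and a new
product in cohomology of flag varieties}, Invent. Math. \textbf{166} (2006).

\bibitem[DW]{DW} H. Derksen and J. Weyman, \emph{Semi-invariants of quivers and
saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc.
\textbf{13} (2000).

\bibitem[EG]{EG} S. Evens and W. Graham, \emph{The Belkale--Kumar cup product
and relative Lie algebra cohomology}, with an appendix joint with E. Richmond,
arXiv preprint (2011).

\bibitem[Fa]{Fa} G. Faltings, \emph{Stable $G$-bundles and projective
connections}, J. Algebraic Geom. \textbf{2} (1993).

\bibitem[Ha]{Ha} T. Haines, \emph{Equidimensionality of convolution morphisms
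and applications to saturation problems}, Adv. Math. \textbf{207} (2006).

\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, \emph{$D$-modules,
perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem[Ion]{Ion} B. Ion, \emph{Standard bases for affine parabolic modules
and nonsymmetric Macdonald polynomials}, J. Algebra \textbf{319} (2008).

\bibitem[KLM]{KLM} M. Kapovich, B. Leeb and J. Millson, \emph{The generalized
triangle inequalities in symmetric spaces and buildings with applications to
algebra}, Mem. Amer. Math. Soc. \textbf{192} (2008).

\bibitem[KM06]{KM06} M. Kapovich and J. Millson, \emph{Structure of the tensor
product semigroup}, Asian J. Math. \textbf{10} (2006).

\bibitem[KM08]{KM08} M. Kapovich and J. Millson, \emph{A path model for
geodesics in Euclidean buildings and its applications to representation
theory}, Groups Geom. Dyn. \textbf{2} (2008).

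\bibitem[Ka]{Ka} M. Kashiwara, \emph{$B$-functions and holonomic systems},
Invent. Math. \textbf{38} (1976).

\bibitem[KT]{KT} A. Knutson and T. Tao, \emph{The honeycomb model of
$GL_n(\C)$ tensor products I}, J. Amer. Math. Soc. \textbf{12} (1999).

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Lectures on resolution of singularities},
Princeton Univ. Press, 2007.

\bibitem[Ku88]{Ku88} S. Kumar, \emph{Proof of the Parthasarathy--Ranga
Rao--Varadarajan conjecture}, Invent. Math. \textbf{93} (1988).

\bibitem[Ku02]{Ku02} S. Kumar, \emph{Kac--Moody groups, their flag varieties
and representation theory}, Birkh\"auser, 2002.

\bibitem[KNR]{KNR} S. Kumar, M. S. Narasimhan and A. Ramanathan,
\emph{Infinite Grassmannians and moduli spaces of $G$-bundles}, Math. Ann.
\textbf{300} (1994).

\bibitem[LS]{LS} Y. Laszlo and C. Sorger, \emph{The line bundles on the moduli
of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ecole
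Norm. Sup. \textbf{30} (1997); C. Sorger, \emph{On moduli of $G$-bundles of a
curve for exceptional $G$}, ibid. \textbf{32} (1999).

\bibitem[Lu]{Lu} G. Lusztig, \emph{Affine Hecke algebras and their graded
version}, J. Amer. Math. Soc. \textbf{2} (1989).

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Spherical functions on a group of
$p$-adic type}, Ramanujan Institute, Madras, 1971.

\bibitem[Mal]{Mal} B. Malgrange, \emph{Sur les d\'eformations isomonodromiques
I}, in Math\'ematique et Physique, Progr. Math. \textbf{37}, Birkh\"auser,
1983.

\bibitem[Ma]{Ma} O. Mathieu, \emph{Construction d'un groupe de Kac--Moody et
applications}, Compositio Math. \textbf{69} (1989).

\bibitem[OAI]{OAI} OpenAI, \emph{Tensor saturation for even spin groups},
preprint (2026), github.com/openai/math.

\bibitem[PS]{PS} A. Pressley and G. Segal, \emph{Loop groups}, Oxford Univ.
Press, 1986.

\bibitem[RSV]{RSV} R. Rim\'anyi, V. Schechtman and A. Varchenko,
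\emph{Conformal blocks and equivariant cohomology}, Mosc. Math. J. \textbf{11}
(2011).

\end{thebibliography}
\end{document}
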